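\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Martingale Problems with Interactive Branching]{Well-Posedness and Limit Theorems for Martingale Problems\\ of Superprocesses with Interactive Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
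\keywords{Cylindrical Martingale Problem, L\'evy Generator, Superprocess, State-Dependent Branching, Uniqueness in Law, Limit Theorem, Feller Property}

\begin{abstract}
We prove that the martingale problem of a superprocess is well-posed when the branching rate depends on the state of the whole population. The spatial motion is an arbitrary Feller process on a compact metric space. The branching is of Feller or stable type and may have a further state-dependent L\'evy part. The rate has to be strictly positive and to satisfy a Fourier condition which holds for smooth functions of finitely many observables and of convolutions. It need not be close to a constant. We give two applications. The first is well-posedness, in every dimension, of super-Brownian motion whose drift, growth rate and branching rate depend on a local average of the population. The second is the convergence of interacting branching particle systems.
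\end{abstract}

\maketitle

\section{Introduction}
Martingale problems (MPs) turn a limit theorem into three tasks: to prove tightness, to show that limit points solve an MP, and to prove that this MP has only one solution. For cylindrical MPs with L\'evy generators, Criens \cite{Cr} developed the first two steps. His convergence theorems and Feller criteria take uniqueness as a hypothesis. This article establishes uniqueness for a class of degenerate cylindrical MPs where it is a long-standing problem, namely superprocesses with interactive branching.

In the simplest case one looks for a continuous process $X$, with values in the finite measures on a space $E$, such that for all test functions $\phi$
\begin{equation}\label{eq:intro}
\begin{split}
X_t(\phi)&=X_0(\phi)+\int_0^t X_s\big(A\phi+b(X_s,\cdot)\phi\big)\,ds+N_t(\phi),\\
\langle N(\phi)\rangle_t&=2\int_0^t X_s\big(c(X_s,\cdot)\phi^2\big)\,ds ,
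\end{split}
\end{equation}
where $N(\phi)$ is a local martingale. The operator $A$ generates the motion of an individual. The functions $b(\mu,x)$ and $c(\mu,x)$ are the growth and branching rates at the site $x$ in the population $\mu$. M\'el\'eard and Roelly \cite{MR} obtained solutions to such problems as limit points of particle systems. Interaction in $b$ can be removed by Dawson's Girsanov theorem \cite{Da}, and interaction in the motion was treated by Perkins \cite{Pe95} and by Donnelly and Kurtz \cite{DK}. Neither approach reaches a rate $c$ which depends on both $\mu$ and $x$; see the discussion in \cite[Chapter V]{Pe02}. To the best of our knowledge, uniqueness has remained open even for Brownian motion and $c(\mu,x)=g(\rho*\mu(x))$ with smooth $\rho$ and smooth, strictly positive $g$.

Our main result, Theorem \ref{thm:main}, states that the MP is well-posed if the coefficients are bounded, $c$ is strictly positive, and each coefficient is, locally in $\mu$, the Fourier transform of a measure with a finite moment of some positive order. There is no restriction on the Feller motion or on the size of the interaction. Stable branching and state-dependent jumps are included, and for Brownian motion with quadratic branching the drift may be interactive as well.

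Two consequences follow in the spirit of \cite{Cr,SV}. The solutions form a strong Markov family with the Feller property, and every sequence of processes whose generators converge on exponential functions converges in law. We then discuss two applications. We prove well-posedness of super-Brownian motion on $\R^d$ with coefficients of the form $g(\rho*\mu(x))$, and we show that the particle systems behind \eqref{eq:intro} converge along the full sequence.

The proof compares two solutions through their Laplace functionals at \emph{complex} arguments. For quadratic branching, the log-Laplace equation maps functions with values in the right half-plane to functions with values in a disc $\{|v|^2\le q\re v\}$, where $q$ is of order $1/t$. On this disc the perturbation, which is quadratic in $v$, is dominated by $q\re v$. Cauchy's estimate therefore bounds it at the cost $q$, whatever the motion and the dimension. This gives a maximal regularity estimate in a weighted supremum norm. The resulting smallness condition involves only an unweighted Wiener norm, and for this reason it can be removed by localization.

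We now comment on earlier work. The closest result is due to Dawson and March \cite{DM}, who used resolvent estimates to prove uniqueness for Fleming--Viot processes whose sampling rate is close to a constant in a strong norm. For finite and countable $E$, H\"older and continuous rates were treated in \cite{ABBP,BP03,BP04}. On the real line, Ji, Xiong and Yang \cite{JXY} proved well-posedness for a special class of rates which are piecewise constant in space. The uniqueness theorems for infinite-dimensional diffusions in \cite{ABGP,BP12,Han} require a uniformly elliptic noise, whereas the noise in \eqref{eq:intro} vanishes off the support of $X$.

Several ingredients are borrowed. The scheme of perturbation and localization is that of Stroock and Varadhan \cite{SV}. Kallsen and Kr\"uhner \cite{KK} proved uniqueness for finite-dimensional MPs with Fourier-representable symbols by estimating differences of characteristic functions. Our class of coefficients is an infinite-dimensional version of Barron's \cite{Ba}, and Lemma \ref{lem:wiener} adapts Wiener's local lemma \cite[Section 2.6]{Ru}.

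Section \ref{sec:mp} defines the MP and Section \ref{sec:main} contains the main results. Super-Brownian motion on $\R^d$ is treated in Section \ref{sec:sbm}, and particle systems and examples in Section \ref{sec:ex}. The proofs are in Section \ref{sec:proofs}. The general facts on MPs which we use are stated in Appendix \ref{app}.

\section{Martingale Problems with Interactive Branching}\label{sec:mp}
Let $E$ be a compact metric space. We write $\|\cdot\|$ for supremum norms. Let $\M$ be the space of finite Borel measures on $E$ with the weak topology. It is locally compact and Polish. We set
\[
\mu(\phi)\triangleq\int\phi\,d\mu,\qquad e_\phi(\mu)\triangleq e^{-\mu(\phi)},\qquad \M_R\triangleq\{\mu\in\M\colon\mu(1)\le R\}.
\]
The coordinate process on the Skorokhod space of paths $\R_+\to\M$ is denoted by $X$ and its filtration by $(\mathcal F_t)_{t\ge0}$.

The following objects are fixed throughout.
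\begin{enumerate}
\item[(i)] The generator $A$ of a conservative Feller semigroup on $C(E)$. We extend it to complex functions and denote its domain by $D(A)$.
\item[(ii)] An index $\alpha\in(1,2]$.
\item[(iii)] A measure $\nu$ on $(0,\infty)$ with $\int (y\wedge y^\alpha)\,\nu(dy)<\infty$.
\end{enumerate}
We speak of the \emph{Brownian case} if $\alpha=2$, $A=\frac12\Delta$, and $E$ is the $d$-dimensional torus or the one-point compactification of $\R^d$, with $\infty$ as a trap. In this case $\nabla\colon D(A)\to C(E;\CC^d)$ is $A$-bounded with relative bound zero. Hence $A+u\cdot\nabla$ is a Feller generator with domain $D(A)$ for every $u\in C(E;\R^d)$.

The coefficients of the MP are continuous maps
\[
u\colon\M\to C(E;\R^d),\quad b\colon\M\to C(E;\R),\quad c\colon\M\to C(E;\R_+),\quad r\colon\M\to C_b(E\times(0,\infty);\R_+).
\]
\emph{Outside the Brownian case we take $u=0$, and all terms containing $\nabla$ are to be omitted.} For $v\in\CC$ with $\re v>0$ the branching mechanism is
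\[
\Psi(\mu,x,v)\triangleq-b(\mu,x)v+c(\mu,x)v^\alpha+\int_0^\infty\big(e^{-vy}-1+vy\big)\,r(\mu,x,y)\,\nu(dy).
\]
Since $|e^{-z}-1+z|\le 2\min(|z|,|z|^\alpha)$ for $\re z\ge0$, splitting the integral at a small value of $y$ shows that for every $\delta>0$ there is a constant $C_\delta$ with
\begin{equation}\label{eq:lower}
|v|+\int_0^\infty\big|e^{-vy}-1+vy\big|\,\nu(dy)\le\delta|v|^\alpha+C_\delta,\qquad \re v>0.
\end{equation}
We use the sets of exponents
\[
\U\triangleq\{\phi\in C(E;\CC)\colon\re\phi>0\},\qquad \D\triangleq\{\phi\in\U\cap D(A)\colon\phi\text{ is real}\},
\]
and for $\phi\in\U\cap D(A)$ we define
\begin{equation}\label{eq:K}
\K e_\phi(\mu)\triangleq e_\phi(\mu)\,\mu\big(\Psi(\mu,\cdot,\phi(\cdot))-A\phi-u(\mu,\cdot)\cdot\nabla\phi\big).
\end{equation}

\begin{definition}\label{def:mp}
Let $\eta$ be a probability measure on $\M$. A probability measure $P$ on the Skorokhod space \emph{solves the MP $(u,b,c,r,\eta)$} if $X_0$ has law $\eta$ and
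\[
M^\phi\triangleq e_\phi(X)-e_\phi(X_0)-\int_0^\cdot\K e_\phi(X_s)\,ds
\]
is a local martingale for every $\phi\in\D$. The MP $(u,b,c,r)$ is \emph{well-posed} if it has exactly one solution for every $\eta$.
\end{definition}

If the coefficients are bounded, then $e_\phi$ and $\K e_\phi$ belong to $C_0(\M)$, and $M^\phi$ is a true martingale. For $\alpha=2$, $u=0$ and $r=0$, Definition \ref{def:mp} is the usual exponential form of \eqref{eq:intro}; see \cite{ER} for the passage between the two. The operator $\K$ is a cylindrical L\'evy generator as in \cite{Cr}. For $\alpha=2$ its covariance form at $\mu$ is $\phi\mapsto2\mu(c(\mu,\cdot)\phi^2)$, and its jump kernel is the image of $r(\mu,x,y)\mu(dx)\nu(dy)$ under $(x,y)\mapsto y\delta_x$.

\section{Well-Posedness and Limit Theorems}\label{sec:main}
We first describe the regularity which is required of the coefficients. Let $\X$ be $\CC$ or the complexification of one of the spaces in which the coefficients take values. A \emph{spectral representation} of a map $F\colon\M\to\X$ is an identity
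\begin{equation}\label{eq:rep}
F(\mu)=\int_Z e^{i\mu(\psi_z)}\,h_z\,m(dz),\qquad\mu\in\M,
\end{equation}
where $(Z,m)$ is a $\sigma$-finite measure space, $z\mapsto\psi_z\in C(E;\R)$ is measurable and $z\mapsto h_z\in\X$ is Bochner integrable. Its \emph{mass} and its \emph{$\theta$-moment} are
\[
\int_Z\|h_z\|\,m(dz)\qquad\text{and}\qquad\int_Z(1+\|\psi_z\|)^\theta\,\|h_z\|\,m(dz).
\]
Both quantities add under countable sums, are submultiplicative under products with scalar maps, and do not increase when $F$ is replaced by $\re F$. Moreover, $\|F(\mu)\|$ is bounded by the mass.

\begin{definition}
A map $F\colon\M\to\X$ is \emph{admissible} if for every $R>0$ it agrees on $\M_R$ with a map which has a spectral representation with finite $\theta$-moment for some $\theta\in(0,1]$.
\end{definition}

Admissible maps are continuous. Examples are given in Section \ref{sec:examples}. We impose three conditions.
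\begin{enumerate}
\item[(W1)] The coefficients $u,b,c$ and $r$ are bounded.
\item[(W2)] The coefficients $u,b,c$ and $r$ are admissible.
\item[(W3)] $c(\mu,x)>0$ for all $\mu\in\M$ and $x\in E$.
\end{enumerate}

\begin{theorem}\label{thm:main}
If \textup{(W1), (W2)} and \textup{(W3)} hold, then the MP $(u,b,c,r)$ is well-posed.
\end{theorem}

The proof is in Section \ref{sec:pf1}. We denote the solution by $P_\eta$, and by $P_\mu$ if $\eta$ is the Dirac measure at $\mu$. The next theorem, which is proved in Section \ref{sec:pf2}, needs neither a tightness nor a uniqueness hypothesis.

\begin{theorem}\label{thm:limit}
Assume \textup{(W1), (W2)} and \textup{(W3)}. For each $n$ let $X^n$ be a c\`adl\`ag process with values in a Borel set $\M^n\subset\M$. Suppose that for every $\phi\in\D$ there are bounded Borel functions $F^n,G^n$ on $\M^n$ such that $F^n(X^n)-\int_0^\cdot G^n(X^n_s)\,ds$ is a martingale and
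\[
\sup_{\M^n}\big(|F^n-e_\phi|+|G^n-\K e_\phi|\big)\to0 .
\]
If the law of $X^n_0$ converges weakly to $\eta$, then the law of $X^n$ converges weakly to $P_\eta$.
\end{theorem}

\begin{corollary}\label{cor:feller}
Assume \textup{(W1), (W2)} and \textup{(W3)}.
\begin{enumerate}
\item[(i)] The family $\{P_\mu,\mu\in\M\}$ is Feller, i.e.\ $\mu\mapsto P_\mu$ is weakly continuous, and it is strong Markov.
\item[(ii)] Let $P^n$ solve the MP $(u^n,b^n,c^n,r^n,\eta^n)$. If these coefficients are uniformly bounded and converge to $(u,b,c,r)$ uniformly on each $\M_R$, and if $\eta^n\to\eta$ weakly, then $P^n\to P_\eta$ weakly.
\end{enumerate}
\end{corollary}
\begin{proof}
For (ii) apply Theorem \ref{thm:limit} with $F^n=e_\phi$ and $G^n=\K^ne_\phi$. The convergence of $G^n$ is uniform on $\M$ because $\mu(1)e_\phi(\mu)$ vanishes at infinity. The Feller property is a special case of (ii), and the strong Markov property then follows from Proposition \ref{prop:A2}(i).
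\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Condition (W3) cannot be dropped. Let $E$ be a point, $\alpha=2$, $b=r=0$ and $c(\mu)=|\mu(1)-1|^\gamma\wedge1$ with $\gamma\in(0,1)$. This rate is admissible by Proposition \ref{prop:ex}(ii) below. As in Girsanov's classical example, the equation $dY=\sqrt{2Yc(Y)}\,dB$, $Y_0=1$, has a constant and a non-constant solution.
\item[(ii)] Our method does not cover a state-dependent diffusion matrix of the motion, which appears in \cite{EKL,Pe95}. Nor does it cover all rates which are merely Lipschitz continuous in $\mu$.
\end{enumerate}
\end{remark}

\section{Super-Brownian Motion with Non-Local Interaction}\label{sec:sbm}
Let $E=\R^d\cup\{\infty\}$, $A=\frac12\Delta$ and $r=0$. Fix $\rho\in C^\infty_c(\R^d;\R^n)$ and smooth functions
\[
g_u\colon\R^n\to\R^d,\qquad g_b\colon\R^n\to\R,\qquad g_c\colon\R^n\to(0,\infty),
\]
where $g_u$ is bounded, $g_b$ is bounded from above, and $g_u=0$ if $\alpha<2$. With $\rho*\mu(x)\triangleq\int_{\R^d}\rho(x-y)\mu(dy)$ we set
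\begin{equation}\label{eq:conv}
u(\mu,x)\triangleq g_u(\rho*\mu(x)),\qquad b(\mu,x)\triangleq g_b(\rho*\mu(x)),\qquad c(\mu,x)\triangleq g_c(\rho*\mu(x)).
\end{equation}
This allows, for example, logistic competition together with an arbitrary smooth dependence of the branching rate on the local population density. Solutions are understood as in Definition \ref{def:mp}, with c\`adl\`ag paths in the space of finite measures on $\R^d$.

\begin{theorem}\label{thm:sbm}
Let $d\ge1$ and let $\mu_0$ be a finite measure on $\R^d$ with $\int|x|^p\mu_0(dx)<\infty$ for some $p>d$. Then the MP with coefficients \eqref{eq:conv} has exactly one solution starting at $\mu_0$.
\end{theorem}

We prove this in Section \ref{sec:pf3}. The moment condition makes the contributions of distant regions to the spectral representation summable.

\section{Particle Systems and Examples}\label{sec:ex}
\subsection{Branching Particle Systems}
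Let $\alpha=2$ and $r=0$. Consider finitely many particles of mass $1/n$ and let $X^n$ be the sum of their point masses. When $X^n=\mu$, each particle moves with generator $A+u(\mu,\cdot)\cdot\nabla$. A particle at $x$ splits into two at rate $nc(\mu,x)+b^+(\mu,x)$ and dies at rate $nc(\mu,x)+b^-(\mu,x)$. Subsequential limits of such systems were obtained in \cite{MR}.

\begin{corollary}
Assume \textup{(W1), (W2)} and \textup{(W3)}. If the law of $X_0^n$ converges weakly to $\eta$, then the law of $X^n$ converges weakly to $P_\eta$.
\end{corollary}
\begin{proof}
For $\phi\in\D$ and $n>\|\phi\|$ let $F^n(\mu)\triangleq\exp\big(n\mu(\log(1-\phi/n))\big)$, which is the product of $1-\phi(x)/n$ over all particles. The generator of $X^n$ maps $F^n$ to
\[
G^n(\mu)\triangleq F^n(\mu)\,\mu\Big(\frac{(c+b^+/n)\phi^2-b\phi-A\phi-u\cdot\nabla\phi}{1-\phi/n}\Big).
\]
Since $0\le F^n\le e_\phi$, we have $F^n\to e_\phi$ and $G^n\to\K e_\phi$ uniformly. Theorem \ref{thm:limit} applies.
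\end{proof}

\subsection{Examples}\label{sec:examples}
Sums of admissible maps are admissible, and so are products with scalar admissible maps. Further examples are provided by the following proposition, which is proved in Section \ref{sec:pf4}.

\begin{proposition}\label{prop:ex}
Let $\psi_1,\dots,\psi_n\in C(E;\R)$. The following maps are admissible.
\begin{enumerate}
\item[(i)] $\mu\mapsto g(\mu(\psi_1),\dots,\mu(\psi_n))$, where $g\in C^{n+1}(\R^n;\X)$.
\item[(ii)] $\mu\mapsto g(\mu(\psi_1),\dots,\mu(\psi_n))\,h$, where $h\in\X$ and $g\in H^s_{\mathrm{loc}}(\R^n)$ for some $s>n/2$.
\item[(iii)] $\mu\mapsto g(\cdot,\rho*\mu(\cdot))$, where $E$ is a torus and $g$ and $\rho$ are smooth.
\end{enumerate}
\end{proposition}

In (i) and (ii) the functions $\psi_j$ need not belong to $D(A)$, and the dependence on $x$ is merely continuous. In (ii) the function $g$ need not be Lipschitz continuous. For $n=1$ every H\"older exponent above $1/2$ is allowed.

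\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf1}
We prove existence, study the complex log-Laplace equation, prove uniqueness for small perturbations of a classical superprocess, and finally localize.

\begin{lemma}\label{lem:exist}
For bounded coefficients the MP has a solution for every initial law. Moreover, the hypothesis of Proposition \ref{prop:A1}\textup{(ii)} holds.
\end{lemma}
\begin{proof}
The real linear span of $\{e_\phi\colon\phi\in\D\}$ is an algebra which separates points and vanishes nowhere. It is therefore dense in $C_0(\M)$. Let $F$ be an element of this span with a non-negative maximum at $\mu^*$. Let $Y$ be the classical superprocess with motion $A+u(\mu^*,\cdot)\cdot\nabla$ and mechanism $\Psi(\mu^*,\cdot,\cdot)$, started at $\mu^*$. It solves the MP whose coefficients are frozen at $\mu^*$; see \cite{ER} and \cite[Chapter 7]{Li}. The frozen generator agrees with $\K$ at the point $\mu^*$, so
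\[
\K F(\mu^*)=\lim_{t\downarrow0}t^{-1}\,\EE[F(Y_t)-F(\mu^*)]\le0 .
\]
Thus $\K$ satisfies the positive maximum principle. For constants $\lambda\in(0,1]$ we have $|\K e_\lambda(\mu)|\le C\lambda\mu(1)e^{-\lambda\mu(1)}$. Hence $e_\lambda\to1$ and $\K e_\lambda\to0$ boundedly and pointwise as $\lambda\downarrow0$. Now apply Proposition \ref{prop:A1}.
\end{proof}

Fix a strictly positive $c_0\in C(E;\R)$. In the Brownian case fix also a vector field $u_0$ which is the sum of a constant and a smooth function with compact support. Otherwise let $u_0=0$. Let $(T_t)_{t\ge0}$ be the semigroup generated by $A_0\triangleq A+u_0\cdot\nabla$, and set
\[
\kappa\triangleq(\alpha-1)\cos\big((2-\alpha)\tfrac\pi2\big)\min_E c_0>0,\qquad t_0\triangleq\frac1{1+\|\nabla u_0\|},\qquad q(\phi)\triangleq\max_E\frac{|\phi|^\alpha}{\re\phi},\quad\phi\in\U.
\]

\begin{lemma}\label{lem:flow}
For $\phi\in\U\cap D(A)$ the equation
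\begin{equation}\label{eq:V}
\partial_tV_t=A_0V_t-c_0V_t^\alpha,\qquad V_0=\phi,
\end{equation}
has a classical solution $V\colon\R_+\to\U\cap D(A)$, and
\begin{equation}\label{eq:p}
q(V_t)\le p_t\triangleq\big(q(\phi)^{-1}+\kappa t\big)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Consider first the scalar equation $v'=-\gamma v^\alpha$ with a constant $\gamma\in[\min c_0,\|c_0\|]$. Write $v=\varrho e^{i\omega}$ with $|\omega|<\pi/2$. Then
\[
\varrho'=-\gamma\varrho^\alpha\cos((\alpha-1)\omega),\qquad\omega'=-\gamma\varrho^{\alpha-1}\sin((\alpha-1)\omega).
\]
Because $\re v/|v|^\alpha=\varrho^{1-\alpha}\cos\omega$, we obtain
\begin{align*}
\frac{d}{dt}\frac{\re v}{|v|^\alpha}&=\gamma\big[(\alpha-1)\cos\omega\cos((\alpha-1)\omega)+\sin\omega\sin((\alpha-1)\omega)\big]\\
&\ge\gamma(\alpha-1)\cos((2-\alpha)\omega)\ge\kappa .
\end{align*}
Furthermore, $(\re v)'\ge-\|c_0\|\,|v|^\alpha\ge-\|c_0\|q(\phi)\re v$ as long as $|v|^\alpha\le q(\phi)\re v$. Consequently, in time $t-s$ the scalar flow maps $B_s$ into $B_t$, where
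\[
B_t\triangleq\Big\{v\in\CC\colon|v|^\alpha\le p_t\re v,\ \ \re v\ge e^{-\|c_0\|q(\phi)t}\min_E\re\phi\Big\}.
\]
These sets are compact and convex. Hence the Markov operators $T_h$ preserve the class of $B_t$-valued functions. Note that $\phi$ takes values in $B_0$.

Fix a time horizon. Up to this horizon the sets $B_t$ lie in a compact subset of the open right half-plane. Outside a neighborhood of this subset we modify $v\mapsto v^\alpha$ into a smooth function with compact support on $\CC=\R^2$. The modified equation has a unique mild solution, and this solution is classical \cite[Theorems 6.1.2 and 6.1.5]{Pa}. As the nonlinearity is now bounded and Lipschitz continuous, the solution is the limit of the Lie--Trotter scheme which alternates between $T_h$ and the pointwise scalar flow. It follows that $V_t$ takes values in $B_t$. In particular, $V$ solves the unmodified equation and satisfies \eqref{eq:p}.
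\end{proof}

\begin{lemma}\label{lem:grad}
There is a constant $C_0$, depending only on $\alpha$, $\min c_0$ and $\|c_0\|$, such that pointwise on $E$
\[
|V_t|^\alpha+|\nabla V_t|\le C_0\,\ell_t\,(1+\re V_t),\qquad \ell_t\triangleq\sqrt{p_t/t},\qquad 0<t\le t_0 .
\]
\end{lemma}
\begin{proof}
We have $|V_t|^\alpha\le p_t\re V_t$, and $p_t\le\kappa^{-1/2}\ell_t$ because $tp_t\le1/\kappa$. It remains to bound the gradient in the Brownian case, where $\alpha=2$.

The Bismut--Elworthy--Li formula \cite{EL} and the Cauchy--Schwarz inequality give
\[
|\nabla T_hf|\le 3h^{-1/2}(T_h|f|^2)^{1/2},\qquad 0<h\le t_0 .
\]
Let $s\in[t/2,t]$, so that $p_s\le2p_t$. By \eqref{eq:V} and \eqref{eq:p},
\[
\partial_s\,T_{t-s}\re V_s=-T_{t-s}(c_0\re V_s^2)\ge-2\|c_0\|\,p_t\,T_{t-s}\re V_s .
\]
Hence $T_{t-s}\re V_s\le e^{\|c_0\|/\kappa}\re V_t$. Moreover, $|V_s|^2\le2p_t\re V_s$ and $|V_s|\le2p_t$. We now differentiate the identity
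\[
V_t=T_{t/2}V_{t/2}-\int_{t/2}^tT_{t-s}(c_0V_s^2)\,ds
\]
and obtain
\[
|\nabla V_t|\le C\big(t^{-1/2}p_t^{1/2}+t^{1/2}p_t^{3/2}\big)(\re V_t)^{1/2},
\]
where $C$ depends only on $\kappa$ and $\|c_0\|$. Since $tp_t\le1/\kappa$, the claim follows.
\end{proof}

The next lemma is the key estimate. It allows an arbitrarily large frequency $\psi$ and uses no regularity of $f$ beyond continuity.

\begin{lemma}\label{lem:cauchy}
Let $\theta\in(0,1]$ and let $\Lambda$ be a finite signed measure on $\M$ with
\[
\Big|\int e_\phi\,d\Lambda\Big|\le N\,(1+q(\phi))^{\theta/2},\qquad\phi\in\U.
\]
Let $V\in\U$ with $q(V)\le p$, let $\psi\in C(E;\R)$, and let $f\in C(E;\CC)$ satisfy $|f|\le L(1+\re V)$. Then
\[
\Big|\int\mu(f)\,e_{V+1-i\psi}(\mu)\,\Lambda(d\mu)\Big|\le10\,L\,N\big(p^{\theta/2}+(1+\|\psi\|)^\theta\big).
\]
\end{lemma}
\begin{proof}
We may assume $L>0$. For $\zeta\in\CC$ with $|\zeta|\le1/(2L)$ let $\phi_\zeta\triangleq V+1-i\psi+\zeta f$. Then
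\[
\re\phi_\zeta\ge\tfrac12(1+\re V),\qquad|\phi_\zeta|\le|V|+\|\psi\|+\tfrac32(1+\re V).
\]
Since $(\re V)^{\alpha-1}\le|V|^\alpha/\re V\le p$, we have $(1+\re V)^{\alpha-1}\le1+p$. Therefore
\[
1+q(\phi_\zeta)\le1+6\big(p+\|\psi\|^\alpha+\tfrac94(1+p)\big)\le20\big(p+(1+\|\psi\|)^2\big).
\]
The function $\zeta\mapsto\int e_{\phi_\zeta}\,d\Lambda$ is holomorphic in a neighborhood of the closed disc of radius $1/(2L)$. On this disc it is bounded by $5N(p^{\theta/2}+(1+\|\psi\|)^\theta)$. Up to its sign, the integral in question is the derivative at zero. Cauchy's estimate completes the proof.
\end{proof}

\begin{proposition}\label{prop:small}
For every $\theta\in(0,1]$ there is an $\varepsilon>0$, depending only on $\alpha$, $\theta$, $\min c_0$ and $\|c_0\|$, with the following property. Suppose that the coefficients are of the form
\[
u=u_0+e_1F_u,\qquad b=e_1F_b,\qquad c=c_0+e_1F_c,\qquad r=e_1F_r,
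\]
where $e_1(\mu)=e^{-\mu(1)}$ and $F_u,F_b,F_c,F_r$ have spectral representations with finite $\theta$-moments. Suppose also that the masses of the representations of $F_u$ and $F_c$ add up to at most $\varepsilon$. Then the MP $(u,b,c,r)$ is well-posed.
\end{proposition}
\begin{proof}
The coefficients are bounded, so existence follows from Lemma \ref{lem:exist}. By Proposition \ref{prop:A2}(i) it suffices to show that two solutions $P,P'$ with the same initial law have the same one-dimensional marginals. Set
\[
\Lambda_t\triangleq P\circ X_t^{-1}-P'\circ X_t^{-1},\qquad N(t)\triangleq\sup_{s\le t}\ \sup_{\phi\in\U}\frac{|\int e_\phi\,d\Lambda_s|}{(1+q(\phi))^{\theta/2}}\le2 .
\]

\emph{Step 1: A Duhamel formula.} For $s<t$ and $\phi\in\D$ we have
\begin{equation}\label{eq:forward}
\EE^P[e_\phi(X_t)]-\EE^P[e_\phi(X_s)]=\int_s^t\EE^P[\K e_\phi(X_\sigma)]\,d\sigma .
\end{equation}
This extends to $\phi=\phi_1+i\phi_2\in\U\cap D(A)$. Indeed, for the exponent $\phi_1+\zeta\phi_2$ both sides are holomorphic in $\zeta$ on a strip $\{|\re\zeta|<\delta\}$, and they agree for real $\zeta$. Hence they agree at $\zeta=i$.

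Let $\phi\in\U\cap D(A)$ and let $V$ solve \eqref{eq:V}. The maps $s\mapsto\K e_{V_s}$ and $s\mapsto\partial_se_{V_s}$ are continuous with values in $C_0(\M;\CC)$. Telescoping $s\mapsto\EE^P[e_{V_s}(X_{t-s})]$ along partitions of $[0,t]$ and using \eqref{eq:forward}, we get
\[
\EE^P[e_\phi(X_t)]-\EE^P[e_{V_t}(X_0)]=\int_0^t\EE^P\big[(\K e_{V_s}-\partial_se_{V_s})(X_{t-s})\big]\,ds .
\]
By \eqref{eq:K} and \eqref{eq:V},
\[
(\K e_{V_s}-\partial_se_{V_s})(\mu)=e_{V_s}(\mu)\,\mu\big(\Psi(\mu,\cdot,V_s)-c_0V_s^\alpha-(u(\mu,\cdot)-u_0)\cdot\nabla V_s\big).
\]
By passing to a disjoint union we may assume that the four representations use the same $(Z,m)$ and the same $\psi_z$. Call their amplitudes $h^u_z,h^b_z,h^c_z,h^r_z$, and let
\[
f_{s,z}\triangleq h^c_zV_s^\alpha-h^u_z\cdot\nabla V_s-h^b_zV_s+\int_0^\infty\big(e^{-V_sy}-1+V_sy\big)h^r_z(\cdot,y)\,\nu(dy)\in C(E;\CC).
\]
We subtract the formulas for $P$ and $P'$. Since $\Lambda_0=0$, Fubini's theorem yields
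\begin{equation}\label{eq:duhamel}
\int e_\phi\,d\Lambda_t=\int_0^t\int_Z\int_\M\mu(f_{s,z})\,e_{V_s+1-i\psi_z}(\mu)\,\Lambda_{t-s}(d\mu)\,m(dz)\,ds .
\end{equation}

\emph{Step 2: The estimate.} Apply \eqref{eq:lower} with a sufficiently small $\delta$. This gives measurable functions $a_z,k_z\ge0$, independent of $\phi$ and $s$, such that
\[
|f_{s,z}|\le a_z\big(|V_s|^\alpha+|\nabla V_s|\big)+k_z,\qquad\int a_z\,m(dz)\le2\varepsilon,\qquad\int(1+\|\psi_z\|)^\theta(a_z+k_z)\,m(dz)<\infty .
\]
Let $0<s\le t\le t_0$. By Lemma \ref{lem:grad}, $|f_{s,z}|\le(C_0a_z\ell_s+k_z)(1+\re V_s)$. By Lemma \ref{lem:cauchy}, the modulus of the innermost integral in \eqref{eq:duhamel} is at most
\[
10\,N(t)\,(C_0a_z\ell_s+k_z)\big(p_s^{\theta/2}+(1+\|\psi_z\|)^\theta\big).
\]
The integral of this expression with respect to $m$ is at most
\[
N(t)\big(20C_0\varepsilon\,\ell_sp_s^{\theta/2}+C_1(\ell_s+p_s^{\theta/2}+1)\big).
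\]
Here and below, $C_1$ and $C_2$ depend on the coefficients but not on $\phi$, $s$, $t$ or the initial law. We have $p_s^{\theta/2}\le(\kappa s)^{-\theta/2}$ and $s\le1$. If $C_1\le10C_0\varepsilon p_s^{\theta/2}$, then $C_1\ell_s\le10C_0\varepsilon\ell_sp_s^{\theta/2}$. Otherwise $p_s$ is bounded by a constant, and $\ell_s$ by a constant times $s^{-1/2}$. Thus the last display is at most
\[
N(t)\big(30C_0\varepsilon\,\ell_sp_s^{\theta/2}+C_2s^{-1/2}\big).
\]
The substitution $\sigma=\kappa q(\phi)s$ shows that
\begin{equation}\label{eq:maxreg}
\int_0^\infty\ell_s\,p_s^{\theta/2}\,ds=B\,q(\phi)^{\theta/2},\qquad B\triangleq\frac1{\sqrt\kappa}\int_0^\infty\frac{d\sigma}{\sqrt\sigma\,(1+\sigma)^{(1+\theta)/2}}<\infty .
\end{equation}
We choose $\varepsilon\triangleq1/(60C_0B)$. Then \eqref{eq:duhamel} and \eqref{eq:maxreg} give
\[
\Big|\int e_\phi\,d\Lambda_t\Big|\le N(t)\Big(\tfrac12q(\phi)^{\theta/2}+2C_2\sqrt t\Big).
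\]
Both sides are continuous in $\phi\in\U$ and $D(A)$ is dense, so this holds for all $\phi\in\U$. As $N$ is non-decreasing, it follows that
\[
N(t)\le\big(\tfrac12+2C_2\sqrt t\big)N(t),\qquad t\le t_0 .
\]
Since $N$ is finite, $N(t_1)=0$ for some $t_1>0$ which does not depend on the initial law. Laplace functionals determine laws on $\M$, so $\Lambda_t=0$ for $t\le t_1$. The processes shifted by $t_1$ are again solutions with a common initial law. By induction, $\Lambda_t=0$ for all $t$.
\end{proof}

Only the mass, and not the moment, has to be small in Proposition \ref{prop:small}. The next lemma shows that this can always be arranged locally.

\begin{lemma}\label{lem:wiener}
Let $F$ have a spectral representation with finite $\theta$-moment, let $\mu_0\in\M$ and let $\delta>0$. Then there are an open neighborhood $U$ of $\mu_0$ and a map $\widetilde F$ with $\widetilde F=F-F(\mu_0)$ on $U$, such that $\widetilde F$ has a spectral representation with mass at most $\delta$ and finite $\theta$-moment.
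\end{lemma}
\begin{proof}
Finite Borel measures on $C(E;\R)$ are tight. Hence there is a compact set $\mathcal C\subset C(E;\R)$ such that $Z_0\triangleq\{z\colon\psi_z\in\mathcal C\}$ satisfies $\int_{Z\setminus Z_0}\|h_z\|\,m(dz)\le\delta/4$. Let $\chi\in C^\infty_c(\R)$ equal one on $[-1,1]$. For $\lambda\in(0,1]$ set
\[
f_\lambda(y)\triangleq(e^{iy}-1)\chi(y/\lambda)=\int_\R e^{i\xi y}\widehat f_\lambda(\xi)\,d\xi .
\]
The functions $y\mapsto\lambda^{-1}f_\lambda(\lambda y)$ have a common compact support and are bounded in $C^2$. The $L^1$-norm of the Fourier transform is invariant under dilations, so $\int|\widehat f_\lambda|\,d\xi\le C\lambda$. Moreover, each $\widehat f_\lambda$ decays rapidly. Define
\[
\widetilde F(\mu)\triangleq\int_{Z_0}e^{i\mu_0(\psi_z)}f_\lambda\big(\mu(\psi_z)-\mu_0(\psi_z)\big)h_z\,m(dz)+\int_{Z\setminus Z_0}\big(e^{i\mu(\psi_z)}-e^{i\mu_0(\psi_z)}\big)h_z\,m(dz).
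\]
Inserting the Fourier integral of $f_\lambda$ gives a spectral representation of $\widetilde F$. Its $\theta$-moment is finite, and its mass is at most $C\lambda\int\|h_z\|\,m(dz)+\delta/2$. This is at most $\delta$ for small $\lambda$. Finally, $\widetilde F=F-F(\mu_0)$ on
\[
U\triangleq\Big\{\mu\colon\sup_{\psi\in\mathcal C}|\mu(\psi)-\mu_0(\psi)|<\lambda\Big\}.
\]
This set is open because weak convergence is uniform on compact subsets of $C(E;\R)$.
\end{proof}

We can now prove Theorem \ref{thm:main}. Existence follows from Lemma \ref{lem:exist}. Fix $\mu_0\in\M$ and $R>\mu_0(1)$. By (W2), on $\M_{R+1}$ the coefficients agree with maps $H_u,H_b,H_c,H_r$ which have spectral representations with finite $\theta$-moments for a common $\theta\in(0,1]$. Let $c_0\triangleq c(\mu_0,\cdot)$, which is strictly positive by (W3). Let $\varepsilon$ be given by Proposition \ref{prop:small}, and recall that it does not depend on $u_0$.

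Choose a smooth $\chi\colon\R\to[0,1]$ which equals one on $[-R,R]$ and vanishes outside $[-R-1,R+1]$. By Fourier inversion, $\mu\mapsto e^{\mu(1)}\chi(\mu(1))$ has a spectral representation with finite $\theta$-moment. Call its mass $C_R$, and take $\delta\in(0,\min c_0)$ with $3C_R\delta\le\varepsilon$. Choose $u_0$ as above with $\|u(\mu_0,\cdot)-u_0\|\le\delta$. Let $\widetilde H_u,\widetilde H_c$ be given by Lemma \ref{lem:wiener}, with a common neighborhood $U\subset\{\mu\colon\mu(1)<R\}$. Define
\begin{align*}
\widetilde u(\mu)&\triangleq u_0+\chi(\mu(1))\big(u(\mu_0)-u_0+\re\widetilde H_u(\mu)\big),&\widetilde b(\mu)&\triangleq\chi(\mu(1))\,b(\mu),\\
\widetilde c(\mu)&\triangleq c_0+\chi(\mu(1))\re\widetilde H_c(\mu),&\widetilde r(\mu)&\triangleq\chi(\mu(1))\,r(\mu).
\end{align*}
Then $\widetilde c>0$ and $\widetilde r\ge0$, and the new coefficients agree with the old ones on $U$. Write
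\[
\chi(\mu(1))=e_1(\mu)\cdot e^{\mu(1)}\chi(\mu(1)).
\]
This shows that the new coefficients satisfy the hypotheses of Proposition \ref{prop:small}, because the two relevant masses add up to at most $3C_R\delta$. Their MP is therefore well-posed. As $\mu_0$ was arbitrary, Proposition \ref{prop:A2}(ii) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:pf2}
We regard $X^n$ as a process in the one-point compactification $\M^\dagger$ of $\M$. The span of $\{e_\phi\colon\phi\in\D\}$ is a dense subalgebra of $C_0(\M)$, and the hypothesis extends to it by linearity. By Proposition \ref{prop:A3}, the laws of $X^n$ are relatively compact and every limit point solves the MP on $\M^\dagger$ with initial law $\eta$. By Lemma \ref{lem:exist} and Proposition \ref{prop:A1}(ii), every limit point is concentrated on the Skorokhod space of $\M$. By Theorem \ref{thm:main} it equals $P_\eta$. The Skorokhod space of $\M$ carries the topology induced from that of $\M^\dagger$, so the convergence also holds there. \qed

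\subsection{Proof of Theorem \ref{thm:sbm}}\label{sec:pf3}
Choose a non-negative $a\in C^\infty_c(\R^d)$ whose translates $a_k\triangleq a(\cdot-k)$, $k\in\mathbb Z^d$, sum to one. Choose $\beta\in C_c(\R^d;[0,1])$ equal to one on the set $\supp a-\supp\rho$, and let $\beta_k\triangleq\beta(\cdot-k)$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to one on $[-1,1]$ and zero outside $[-2,2]$.

\begin{lemma}\label{lem:kernel}
Let $g$ range over a bounded subset of $C^\infty(\R^n)$ and $k$ over $\mathbb Z^d$. The maps $G\colon\M\to C(E;\CC)$ given by
\[
G(\mu,x)\triangleq a_k(x)\,\chi(\mu(\beta_k))\,g(\rho*\mu(x))
\]
have spectral representations with uniformly bounded $1$-moments.
\end{lemma}
\begin{proof}
By translation we may take $k=0$. Let $Q$ be an open cube of side $l$ containing $\supp a$. Let $a'\in C_c(Q;[0,1])$ equal one on $\supp a$. Expanding in a Fourier series on $Q$ and integrating by parts gives
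\[
G(\mu,x)=\sum_{j\in(2\pi/l)\mathbb Z^d}\frac{a'(x)e^{ij\cdot x}}{l^d(1+|j|^2)^d}\int_Qe^{-ij\cdot x'}\,(1-\Delta_{x'})^dG(\mu,x')\,dx' .
\]
By the chain rule, $(1-\Delta_{x'})^dG(\mu,x')$ is a smooth function of $x'$ and of the finitely many variables $\mu(\beta)$ and $\mu(\partial^\gamma\rho(x'-\cdot))$, $|\gamma|\le2d$. It vanishes unless $x'\in\supp a$ and $\mu(\beta)\le2$, and in that case all these variables are bounded by a constant. We may therefore multiply this smooth function by a fixed cut-off in these variables. Fourier inversion in them then gives a spectral representation whose $1$-moment is bounded uniformly in $x'$ and $g$. Since $\sum_j(1+|j|^2)^{-d}<\infty$, the claim follows.
\end{proof}

\emph{Step 1: Truncated coefficients.} Let $w(x)\triangleq(1+|x|^2)^{p/2}$ and $w(\infty)\triangleq\infty$. For $R\ge1$ let $\varepsilon_k\triangleq R\,\|\beta_k/w\|$, which is of order $R(1+|k|)^{-p}$. For $g\in\{g_u,g_b,g_c\}$ define
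\[
g^R(\mu,x)\triangleq g(0)+\sum_{k\in\mathbb Z^d}a_k(x)\,\chi\big(\mu(\beta_k)/\varepsilon_k\big)\big(g(\rho*\mu(x))-g(0)\big).
\]
This is a convex combination of $g(0)$ and $g(\rho*\mu(x))$. It equals $g(\rho*\mu(x))$ if $\mu(w)\le R$ and $x\in\R^d$.

The $k$-th summand is $\varepsilon_kG_k(\mu/\varepsilon_k,x)$, where $G_k$ is the map from Lemma \ref{lem:kernel} for the function $\varepsilon_k^{-1}(g(\varepsilon_k\,\cdot)-g(0))$. For fixed $R$ these functions form a bounded subset of $C^\infty(\R^n)$. Hence the $k$-th summand has a representation with $\theta$-moment at most $C\varepsilon_k(1+1/\varepsilon_k)^\theta$. This is summable for $0<\theta<1-d/p$. Consequently, the coefficients $(g_u^R,g_b^R,g_c^R,0)$ satisfy (W1), (W2) and (W3). By Theorem \ref{thm:main} their MP is well-posed. Let $P^R$ be its solution starting at $\mu_0$.

\emph{Step 2: A moment bound.} Let $P$ be one of the measures $P^R$, or a solution for the coefficients \eqref{eq:conv} starting at $\mu_0$. In both cases $|u|\le\sup|g_u|$ and $b\le\sup g_b$, and the coefficients are bounded on each ball $\M_{R'}$. For $\phi\in\D$, stop $-M^{\lambda\phi}/\lambda$ when the total mass first reaches a given level, and let $\lambda\downarrow0$. By monotone and bounded convergence,
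\[
X(\phi)-\int_0^\cdot X_s\big(A\phi+u\cdot\nabla\phi+b\phi\big)\,ds
\]
is a local martingale. We apply this to $w_j\triangleq jw/(j+w)\in\D$. We have $|\nabla w|+|\Delta w|\le Cw$, and $w_j$ is a concave increasing function of $w$ which vanishes at zero. Hence $Aw_j+u\cdot\nabla w_j+bw_j\le C_3w_j$, where $C_3\ge0$ is independent of $j$ and $P$. Thus $e^{-C_3t}X_t(w_j)$ is a non-negative supermartingale.

Set $\tau_R\triangleq\inf(t\ge0\colon X_t(w)>R)$. This is the hitting time of an open set, and so it is a stopping time for the right-continuous filtration. The maximal inequality and monotone convergence in $j$ give
\begin{equation}\label{eq:tau}
P(\tau_R\le t)\le e^{C_3(t+1)}\mu_0(w)/R,\qquad t\ge0,\ R\ge1 .
\end{equation}

\emph{Step 3: Conclusion.} Let $P$ be a solution for \eqref{eq:conv} starting at $\mu_0$, or let $P=P^{R'}$ with $R'\ge R$. Up to time $\tau_R$ it solves the MP with the coefficients truncated at level $R$. By Proposition \ref{prop:A2}(iii) and \eqref{eq:tau},
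\[
\sup_{\Gamma\in\mathcal F_t}|P(\Gamma)-P^R(\Gamma)|\le e^{C_3(t+1)}\mu_0(w)/R .
\]
Letting $R\to\infty$ proves uniqueness. The same bound shows that $(P^R)$ is a Cauchy family in total variation on each $\mathcal F_t$. The limits are consistent and define a law $P^\infty$, which satisfies \eqref{eq:tau}. In particular, $X(w)$ is locally bounded $P^\infty$-a.s., so the paths are c\`adl\`ag in the finite measures on $\R^d$. Define $M^\phi$ with the coefficients \eqref{eq:conv}. The process $M^\phi_{\cdot\wedge\tau_R}$ is bounded on compact time intervals and is a martingale under each $P^{R'}$ with $R'\ge R$. It is therefore a martingale under $P^\infty$. Since $\tau_R\to\infty$ $P^\infty$-a.s., the law $P^\infty$ is a solution. \qed

\subsection{Proof of Proposition \ref{prop:ex}}\label{sec:pf4}
On $\M_R$ the variables $\mu(\psi_j)$ are bounded, so in (i) and (ii) we may assume that $g$ has compact support. Fourier inversion gives \eqref{eq:rep} with $Z=\R^n$ and $\psi_\xi=\sum_j\xi_j\psi_j$. In case (i) we have $\|\widehat g(\xi)\|\le C(1+|\xi|)^{-n-1}$, so every $\theta<1$ works. In case (ii) the Cauchy--Schwarz inequality gives $\int(1+|\xi|)^\theta|\widehat g(\xi)|\,d\xi<\infty$ for $\theta<s-n/2$. For (iii) we use the computation in Lemma \ref{lem:kernel}, with $Q$ the torus, $a=a'=1$ and $\beta=1/R$. A smooth dependence of $g$ on $x$ does not affect it. \qed

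\appendix
\section{Some Facts on Martingale Problems}\label{app}
The following results are taken from \cite{EK}. Let $S$ be a locally compact Polish space with one-point compactification $S^\dagger$. Let $L$ be a densely defined linear operator on $C_0(S)$, and extend functions in $C_0(S)$ by zero to $S^\dagger$. A solution is a law on the Skorokhod space under which $F(X)-\int_0^\cdot LF(X_s)\,ds$ is a martingale for all $F\in D(L)$. Its paths lie in $S$ unless stated otherwise.

\begin{proposition}\label{prop:A1}
\begin{enumerate}
\item[(i)] If $L$ satisfies the positive maximum principle, then for every initial law there is a solution with paths in $S^\dagger$.
\item[(ii)] Suppose that there are $F_k\in D(L)$ with $F_k\to1$ and $LF_k\to0$ boundedly and pointwise on $S$. Then every solution with paths in $S^\dagger$ which starts in $S$ is concentrated on the Skorokhod space of $S$.
\end{enumerate}
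\end{proposition}
\begin{proof}
These are \cite[Theorems 4.5.4 and 4.3.8]{EK}.
\end{proof}

\begin{proposition}\label{prop:A2}
Suppose that a solution exists for every initial law.
\begin{enumerate}
\item[(i)] If any two solutions with the same initial law have the same one-dimensional marginals, then the MP is well-posed. If, in addition, the solution depends measurably on its starting point, then it is strong Markov.
\item[(ii)] Suppose that every point of $S$ has an open neighborhood $U$ for which there is an operator $L^U$ on $D(L)$ with a well-posed MP and with $L^UF=LF$ on $U$ for all $F\in D(L)$. Then the MP for $L$ is well-posed.
\item[(iii)] Let $Y$ be a c\`adl\`ag process and $\tau$ a stopping time such that $F(Y_{\cdot\wedge\tau})-\int_0^{\cdot\wedge\tau}LF(Y_s)\,ds$ is a martingale for all $F\in D(L)$. Then there are a solution $Y'$ and a random time $\tau'$ such that $(Y'_{\cdot\wedge\tau'},\tau')$ has the same law as $(Y_{\cdot\wedge\tau},\tau)$.
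\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is \cite[Theorem 4.4.2]{EK}. Part (ii) combines \cite[Theorems 4.6.1 and 4.6.2]{EK}, applied to a countable subcover. Part (iii) is \cite[Lemma 4.5.16]{EK}.
\end{proof}

\begin{proposition}\label{prop:A3}
Let $D(L)$ be an algebra and let $X^n$ be c\`adl\`ag processes in $S$. Suppose that for every $F\in D(L)$ there are bounded Borel functions $F^n,G^n$ such that $F^n(X^n)-\int_0^\cdot G^n(X^n_s)\,ds$ is a martingale, and such that $F^n-F$ and $G^n-LF$ tend to zero uniformly on the state space of $X^n$. Then the laws of $X^n$ are relatively compact on the Skorokhod space of $S^\dagger$, and every limit point is a solution with paths in $S^\dagger$.
\end{proposition}
\begin{proof}
For relative compactness see \cite[Theorems 3.9.1 and 3.9.4]{EK}. Limit points are identified as in \cite[Lemma 4.5.1 and Theorem 4.8.10]{EK}.
\end{proof}

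\end{document}
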